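\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,upgreek,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algorithm}{Algorithm}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kick}{\mathsf{Kick}}
\newcommand{\Drift}{\mathsf{Drift}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\TV}{TV}
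\DeclareMathOperator{\Var}{Var}

\title{A short $L^2$ proof of square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou-Rabee recently showed that Metropolis-adjusted Hamiltonian Monte Carlo with a non-resonant random integration time samples a strongly log-concave target from a warm start using, up to logarithms, $\sqrt{\kappa d}+\sqrt{L_H}\,(d/m)^{3/4}$ gradient evaluations. We give a short, self-contained proof of this theorem. We show directly that one transition contracts the $L^2$ norm of any centered function that is not concentrated at high energy. The main step differentiates one test function along a volume-preserving interpolation of the Verlet trajectory and bounds the derivative by Bochner's identity. The proof needs no relative entropy, optimal transport, conductance or reference duration law. It also covers convex potentials that satisfy only a Poincar\'e inequality.
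\end{abstract}

\noindent\emph{MSC.} 65C05, 60J05, 65C40.\\
\emph{Keywords.} Hamiltonian Monte Carlo, random integration time, mixing time, Bochner identity.

\section{Introduction}\label{sec:intro}

Consider a target $\pi\propto e^{-U}$ on $\R^d$ with $mI\preceq\nabla^2U\preceq LI$ and $\nabla^2U$ Lipschitz with constant $L_H$, and put $\kappa=L/m$. Bou-Rabee \cite[Theorem~1]{BR} proved that Metropolis-adjusted Hamiltonian Monte Carlo (HMC), with the velocity Verlet integrator and any non-resonant duration law, comes within $\varepsilon$ of $\pi$ in total variation after $\mathcal O(\log(2M/\varepsilon))$ transitions. Here $M$ bounds the $L^2(\pi)$ norm of the initial density. The expected gradient cost is
\begin{equation}\label{eq:cost}
 \mathcal O\Bigl(\bigl[\sqrt{\kappa D}+\sqrt{L_H}\,(D/m)^{3/4}\bigr]\log\tfrac{2M}{\varepsilon}\Bigr),
 \qquad D=1+d+\log(M/\varepsilon).
\end{equation}
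The original proof passes through entropy, optimal transport and conductance. We give a shorter one that stays in $L^2$ throughout.

\paragraph{Main results.}
Theorem~\ref{thm:main} is the theorem of \cite{BR}, with the same sampler, hypotheses and conclusion. Corollary~\ref{cor:cost} gives \eqref{eq:cost}. Our constants are explicit but not optimized: $10^5\delta_\rho^{-1}\log(2M/\varepsilon)$ transitions suffice, where $\delta_\rho$ is the Fourier gap of the duration law. Strong convexity may be weakened to convexity and a Poincar\'e inequality (Remark~\ref{rem:poincare}). We do not revisit the lower bounds of \cite{BR}.

\subsection{Contributions}

The first contribution is an elementary replacement for entropy contraction. Proposition~\ref{prop:displacement} says that the Verlet dynamics moves a centered function of position by a fixed fraction of its norm within time $2/\sqrt m$. Its proof uses an interpolation of the Verlet step that preserves volume exactly and energy approximately. Along this interpolation, the calculation for the exact flow goes through with one small extra term.

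The second contribution is a direct route from this displacement to mixing. One trigonometric inequality (Proposition~\ref{prop:fourier}) and one pointwise identity for the Metropolis test (Proposition~\ref{prop:metropolis}) bound the norm $\|Pf\|_{L^2(\pi)}$, where $P$ is the transition kernel. Since we bound a norm and not a Dirichlet form, negative spectrum needs no separate treatment.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Rescale so that $m=1$, and let $f$ have mean zero and norm one in $L^2(\pi)$. There are three parts.

\emph{Displacement.} The idea is easiest to see for the exact Hamiltonian flow $z_t=(x_t,v_t)$ started in equilibrium. Suppose that $f=\Delta u-\nabla U\cdot\nabla u$, and put $\varphi(x,v)=v\cdot\nabla u(x)$. The derivative of $\varphi$ along the flow is $G=v\tp\nabla^2u\,v-\nabla U\cdot\nabla u$, whose average over $v$ is $f$. Bochner's identity bounds the $L^2$ norms of $\varphi$ and $G$ by $1$ and $\sqrt3$. Since $\E f(x_0)\varphi(z_0)=0$,
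\[
 2=\int_0^2\E f(x_t)G(z_t)\dd t
 =\E f(x_0)\varphi(z_2)+\int_0^2\E\bigl[(f(x_t)-f(x_0))G(z_t)\bigr]\dd t .
\]
The first term on the right is at most $1$. So $f(x_t)-f(x_0)$ has $L^2$ norm at least $1/(2\sqrt3)$ for some $t\le2$. Section~\ref{sec:displacement} carries this out for Verlet.

\emph{Random integration times.} A Verlet step acts as a unitary operator on Lebesgue $L^2$. By the spectral theorem and non-resonance, a function that is displaced within time $2$ loses norm when it is averaged over the random integration time.

\emph{The Metropolis test.} The adjusted kernel differs from this average, projected onto positions, by an amount controlled by the energy error. The error is small outside a high-energy set of tiny mass.

\subsection{Relation to \emph{Breaking Resonance}}

To our knowledge, the proof in \cite{BR} is the only earlier proof of Theorem~\ref{thm:main}. It establishes entropy contraction for the unadjusted proposal with triangular durations. This requires second variations of the Wasserstein distance, Brenier maps, a smoothing argument, Talagrand's inequality and the free-transport entropy inequality of \cite{PP}. The contraction is then turned into restricted conductance and transferred to other duration laws. Mixing follows from a lower spectral bound and a weak Poincar\'e inequality of \cite{ALPW}. None of these steps is used here.

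We do keep several ideas from \cite{BR}, and we prove what we need of them. One is to apply the spectral theorem to the unitary operator of a Verlet step. Another is to handle low frequencies by passing to an integer multiple, and high frequencies by the Bernoulli rounding. We also keep the energy cutoff with its tail bound, and the modified energy with cubic remainder from \cite[Lemma~2.1]{PP}. Our Lemma~\ref{lem:within} plays the role of the free-transport inequality; in $L^2$ it reduces to Plancherel's theorem.

\subsection{Related work}

Random durations go back to Mackenzie \cite{Mac}, and the exact-flow process was analyzed by Bou-Rabee and Sanz-Serna \cite{BRSS}. Square-root rates for the exact flow were obtained in $L^2$ by Lu and Wang \cite{LW}, and in relative entropy by Mitra, Srinivasan, Wang and Wibisono \cite{MSWW}. Apers, Gribling and Szil\'agyi \cite{AGS} treated the adjusted sampler on Gaussian targets. For a different sampler, adjusted kinetic Langevin with a persistent uniform, see \cite{PP} and Oberd\"orster \cite{Ob}.

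The test function $v\cdot\nabla u$, with $u$ solving an elliptic equation, comes from $L^2$ hypocoercivity; see Dolbeault, Mouhot and Schmeiser \cite{DMS}. Combining such test functions with Bochner's identity and a time average to obtain square-root rates is due to Cao, Lu and Wang \cite{CLW}; see also \cite{LW} and Eberle and L\"orler \cite{EL}. The exact-flow calculation above is a simple instance of that method. Dubail \cite{Du} develops a discrete-time version through a space-time divergence lemma and applies it to persistent random-walk Metropolis. Kook and Vempala \cite{KV} use a related duality argument for Hit-and-Run. Embedding a symplectic map in a time-periodic Hamiltonian flow is a classical device \cite{KP}, as is discarding a set of small mass under a warm start \cite{LS}.

\subsection{Organization of the paper}

Section~\ref{sec:setting} defines the sampler and states the theorem. Section~\ref{sec:proof} deduces it from three propositions, which are proved in Sections~\ref{sec:energy}, \ref{sec:fourier} and~\ref{sec:displacement}.

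\section{Setting and main results}\label{sec:setting}

\subsection{Assumptions and notation}

The potential $U:\R^d\to\R$ satisfies the following conditions.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} Strong convexity with constant $m>0$.
\item\label{A2} $|\nabla U(x)-\nabla U(y)|\le L|x-y|$ for all $x,y$.
\item\label{A3} $U\in C^2$ and $\|\nabla^2U(x)-\nabla^2U(y)\|_{\mathrm{op}}\le L_H|x-y|$ for all $x,y$.
\end{enumerate}
Normalize $\min U=0$ and write $g=\nabla U$. From $0\le U(x-g(x)/L)\le U(x)-|g(x)|^2/(2L)$ we get
\begin{equation}\label{eq:gradient}
 |g|^2\le2LU .
\end{equation}
Let $H(x,v)=U(x)+|v|^2/2$, $\gamma_d=N(0,I_d)$ and $\Pi=\pi\otimes\gamma_d$, and let $p\propto e^{-H}$ be the density of $\Pi$. We write $\|\cdot\|_\pi$ and $\|\cdot\|_\Pi$ for the norms of $L^2(\pi)$ and $L^2(\Pi)$, using the Frobenius norm for matrix-valued functions. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscript refer to Lebesgue $L^2(\R^{2d})$. A function of $x$ is also regarded as a function of $z=(x,v)$.

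\subsection{Metropolis-adjusted randomized HMC}\label{sec:sampler}

The shears $\Kick_r(x,v)=(x,v-rg(x))$ and $\Drift_r(x,v)=(x+rv,v)$ preserve volume. The velocity Verlet map with step size $h>0$ is
\[
 \Phi_h=\Kick_{h/2}\circ\Drift_h\circ\Kick_{h/2}.
\]
Let $\Phi_h^j$ be its $j$th iterate, $Q_j$ the position component of $\Phi_h^j$, and $\alpha_j=1\wedge\exp(H-H\circ\Phi_h^j)$. Fix a law $\rho$ on $(0,\infty)$.

\begin{algorithm}[One transition from $x$]\label{alg}
Sample $v\sim\gamma_d$, $\tau\sim\rho$ and $B\sim\operatorname{Bernoulli}(1/2)$ independently, and put $J=\lfloor\tau/h\rfloor+B$. Move to $Q_J(x,v)$ with probability $\alpha_J(x,v)$; otherwise remain at $x$.
\end{algorithm}

The transition operator $P$ is therefore given by
\begin{equation}\label{eq:kernel}
 Pf(x)=\E\int k_J(x,v)\,\gamma_d(\mathrm dv),\qquad
 k_j=\alpha_j\,f\circ Q_j+(1-\alpha_j)f .
\end{equation}
From here on, $\E$ averages over $(\tau,B)$ only.

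We recall why $\pi$ is invariant. The flip $F(x,v)=(x,-v)$ satisfies $F\circ\Phi_h\circ F=\Phi_h^{-1}$. Hence $I_j=F\circ\Phi_h^j$ is a volume-preserving involution with position component $Q_j$. It leaves $p\alpha_j=\min\{p,p\circ I_j\}$ unchanged, so $\int\alpha_j\,f\circ Q_j\dd\Pi=\int\alpha_jf\dd\Pi$. Thus $P$ preserves means under $\pi$, and $\|Pf\|_\pi\le\|f\|_\pi$ by Jensen's inequality.

\subsection{Mixing and gradient complexity}

\begin{definition}[{\cite[Definition~2.1]{BR}}]\label{def:nonresonant}
Given $b_\rho>0$ and $\delta_\rho\in(0,1]$, call $\rho$ \emph{non-resonant} if
\[
 \E\tau\le b_\rho/\sqrt m
 \qquad\text{and}\qquad
 \E\cos(\omega\tau)\le1-\delta_\rho\quad\text{for all }\omega\ge2\sqrt m .
\]
\end{definition}

\begin{theorem}[Mixing from a warm start]\label{thm:main}
Assume \ref{A1}--\ref{A3}, and let $\rho$ be non-resonant with constants $b_\rho,\delta_\rho$. Let $\nu_0\ll\pi$ be a probability measure with $\|\mathrm d\nu_0/\mathrm d\pi\|_\pi\le M$. Fix $\varepsilon\in(0,1]$ and put $D=1+d+\log(M/\varepsilon)$. With the constants $c_1,c_2$ of \eqref{eq:constants}, which depend only on $b_\rho$ and $\delta_\rho$, suppose that
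\begin{equation}\label{eq:hyp}
 h=\frac4{N\sqrt m},\qquad
 N\ge c_1\bigl[\sqrt{\kappa D}+\sqrt{L_H}\,(D/m)^{3/4}\bigr],\qquad
 n\ge c_2\log\frac{2M}\varepsilon .
\end{equation}
Then $\TV(\nu_0P^n,\pi)\le\varepsilon$.
\end{theorem}

The number $N$ need not be an integer.

\begin{corollary}[Gradient complexity]\label{cor:cost}
If $N$ and $n$ are the least integers satisfying \eqref{eq:hyp}, the expected number of gradient evaluations in the $n$ transitions is bounded by \eqref{eq:cost}, with a constant depending only on $b_\rho,\delta_\rho$.
\end{corollary}

\begin{proof}
After one initial evaluation, a transition needs $J$ new gradients, and $\E J\le\E\tau/h+\frac12\le b_\rho N/4+\frac12$.
\end{proof}

\begin{remark}[Convexity and a Poincar\'e inequality suffice]\label{rem:poincare}
Theorem~\ref{thm:main} holds with the same constants if \ref{A1} is replaced by convexity of $U$, integrability of $e^{-U}$, and $m\Var_\pi(u)\le\|\nabla u\|_\pi^2$ for all smooth $u$. Beyond convexity, the proof uses \ref{A1} for three facts. The first is that $U$ has a minimizer, which follows from convexity and integrability. The second is $L\ge m$, which follows from the Cram\'er--Rao bound $\Var_\pi(x_1)\ge1/L$. The third is $\sqrt m\,\|\nabla u\|_\pi\le\|\cL u\|_\pi$ in Lemma~\ref{lem:bochner}, which follows from $\|\nabla u\|_\pi^2=-\int u\,\cL u\dd\pi\le\Var_\pi(u)^{1/2}\|\cL u\|_\pi$. Talagrand's inequality implies the Poincar\'e inequality \cite{OV}, so this contains the extension in \cite[Remark~2.2]{BR}.
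\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Multiplying $x$, $h$ and $\tau$ by $\sqrt m$ maps the algorithm to itself and replaces $(m,L,L_H)$ by $(1,\kappa,L_Hm^{-3/2})$. It leaves \eqref{eq:hyp} and Definition~\ref{def:nonresonant} unchanged. \emph{We assume from now on that $m=1$.}

\paragraph{Explicit constants.}
Set
\begin{equation}\label{eq:constants}
 \eta=\frac{\delta_\rho}{2\cdot10^6(1+b_\rho)},\qquad
 C_R=4\log\frac1\eta,\qquad
 c_1=\frac{4C_R^{3/4}}{\sqrt\eta},\qquad
 c_2=\frac{10^5}{\delta_\rho},
\end{equation}
and let $R=C_RD$ and $S=\{H\le R\}$. Then $R\ge1$ and $\eta\le10^{-6}$, and \eqref{eq:hyp} gives
\begin{equation}\label{eq:step}
 h^2\bigl(LR+L_HR^{3/2}\bigr)\le16\,C_R^{3/2}/c_1^2=\eta .
\end{equation}
In particular $h\le\sqrt\eta$, since $L\ge1$.

The function $H$ is convex and vanishes at its minimizer $z_*$, so $H((z+z_*)/2)\le H(z)/2$. Integrating over $\R^{2d}$ gives $\int e^{-H/2}\le4^d\int e^{-H}$. By Markov's inequality and $C_R\ge4$,
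\begin{equation}\label{eq:tail}
 \Pi(S^c)\le4^de^{-R/2}\le(\eta\varepsilon/M)^2 .
\end{equation}

Call $f\in L^2(\pi)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \int f\dd\pi=0,\qquad\|f\|_\pi=1,\qquad\|f\one_{S^c}\|_\Pi\le\eta .
\end{equation}
To such an $f$ we associate the unit vector $\psi=f\sqrt p$ in $L^2(\R^{2d})$. On this space define the unitary operator $\cT$ and its average $\cC$ by
\[
 \cT\xi=\xi\circ\Phi_h,\qquad\cC=\tfrac12\,\E\bigl[\cT^J+\cT^{-J}\bigr].
\]
The next three propositions hold for every admissible $f$, under the hypotheses and choices above. The first compares $P$ with $\cC$.

\begin{proposition}[Effect of the Metropolis test]\label{prop:metropolis}
$\|Pf\|_\pi\le\|\cC\psi\|+7(1+b_\rho)\eta$.
\end{proposition}

The second says that $\cC$ contracts $\psi$ if a short Verlet trajectory displaces it.

\begin{proposition}[Displacement implies contraction]\label{prop:fourier}
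For every integer $1\le j\le2/h$,
\[
 \|\cT^j\psi-\psi\|^2\le\frac{576}{\delta_\rho}\bigl(1-\|\cC\psi\|^2\bigr).
\]
\end{proposition}

The third supplies the displacement.

\begin{proposition}[Displacement]\label{prop:displacement}
There is an integer $1\le j\le2/h$ with $\|\cT^j\psi-\psi\|\ge1/8$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For admissible $f$, Propositions~\ref{prop:fourier} and~\ref{prop:displacement} give $\|\cC\psi\|^2\le1-\delta_\rho/(576\cdot64)$. By Proposition~\ref{prop:metropolis},
\begin{equation}\label{eq:contraction}
 \|Pf\|_\pi\le1-\frac{\delta_\rho}{73728}+\frac{7\delta_\rho}{2\cdot10^6}\le1-\frac1{c_2}.
\end{equation}
Fix a Borel set $A$ and let $f_k=P^k(\one_A-\pi(A))$. These functions have mean zero, are bounded by $1$, and have nonincreasing norms. Suppose that $\|f_n\|_\pi>\varepsilon/M$. Then for every $k\le n$, \eqref{eq:tail} gives
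\[
 \|f_k\one_{S^c}\|_\Pi\le\eta\varepsilon/M\le\eta\|f_k\|_\pi ,
\]
so $f_k/\|f_k\|_\pi$ is admissible. Iterating \eqref{eq:contraction} yields $\|f_n\|_\pi\le e^{-n/c_2}\le\varepsilon/(2M)$, a contradiction. Hence $\|f_n\|_\pi\le\varepsilon/M$, and by Cauchy--Schwarz
\[
 |\nu_0P^n(A)-\pi(A)|=\Bigl|\int f_n\dd\nu_0\Bigr|\le M\|f_n\|_\pi\le\varepsilon .\qedhere
\]
\end{proof}

\section{Energy control and the Metropolis test}\label{sec:energy}

\subsection{Interpolating the Verlet trajectory}

For $0\le r\le h$ put
\begin{equation}\label{eq:interpolation}
 \Phi_r=\Kick_{r-h/2}\circ\Drift_r\circ\Kick_{h/2}.
\end{equation}
This is the identity at $r=0$ and the Verlet map at $r=h$. For $t=jh+r$ with $j\ge0$ an integer and $0\le r<h$, define
\[
 \Psi_t=\Phi_r\circ\Phi_h^j,\qquad\sigma_t=r-h/2,\qquad\Delta_t=H\circ\Psi_t-H .
\]
Each $\Psi_t$ is a volume-preserving bijection, and the path $z_t=(x_t,v_t)=\Psi_t(z)$ is continuous. Within a step, $w_t=v_t+\sigma_tg(x_t)$ is constant: it is the velocity after the first half kick. Differentiating $v_t=w_t-\sigma_tg(x_t)$ gives, within each step,
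\begin{equation}\label{eq:ode}
 \dot x=w=v+\sigma g,\qquad\dot v=-g-\sigma\,\nabla^2U\,w,\qquad|\sigma|\le h/2 .
\end{equation}
These are Hamilton's equations for $H$ with a perturbation proportional to $\sigma$.

\begin{lemma}[Energy control]\label{lem:energy}
On $S$ we have $1\wedge|\Delta_t|\le2\eta(1+t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We may assume $2\eta(1+t)<1$. Consider the modified energy
\[
 \widetilde H=H-\tfrac12\sigma^2|g|^2=U+\tfrac12|w|^2-\sigma\,g\cdot w
\]
along the path. It is continuous in time because $\sigma^2$ is. Within a step, the second expression has derivative $-\sigma\,w\tp\nabla^2U\,w$.

Let $t'\le t$ be the largest time such that $H\le2R$ on $[0,t']$. On this interval $|v|\le2\sqrt R$, and $|g|\le2\sqrt{LR}$ by \eqref{eq:gradient}. Hence $|w|\le2\sqrt R+\sqrt\eta\le\sqrt{5R}$. Over a complete step $\sigma$ integrates to zero, so we may subtract from $\nabla^2U$ its value at the midpoint of the step. By \ref{A3}, the step changes $\widetilde H$ by at most
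\[
 L_H|w|^3\int_{-h/2}^{h/2}\sigma^2\dd\sigma=\tfrac1{12}L_Hh^3|w|^3\le L_Hh^3R^{3/2}.
\]
There are at most $t/h$ complete steps. The last, incomplete step changes $\widetilde H$ by at most $Lh^2|w|^2/4\le\frac54h^2LR$. Finally $0\le H-\widetilde H\le\frac12h^2LR$. By \eqref{eq:step},
\[
 |\Delta_{t'}|\le\tfrac74h^2LR+tL_Hh^2R^{3/2}\le2\eta(1+t)<1 .
\]
So $H(z_{t'})<2R$, and continuity forces $t'=t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:metropolis}}

Averaging over the velocity defines an orthogonal projection $\cA$ on $L^2(\R^{2d})$:
\[
 \cA(a\sqrt p)=\sqrt p\int a(x,v)\,\gamma_d(\mathrm dv),\qquad a\in L^2(\Pi).
\]
By \eqref{eq:kernel}, $\sqrt p\,Pf=\E\,\cA(k_J\sqrt p)$. Since $\psi$ is even in $v$, we have $\cT^{-j}\psi=(\cT^j\psi)\circ F$, and $\cA$ is unaffected by the flip. Thus $\cA\,\cC\psi=\E\,\cA\,\cT^J\psi$, and
\begin{equation}\label{eq:compare}
 \|Pf\|_\pi\le\|\cC\psi\|+\E\,\|k_J\sqrt p-\cT^J\psi\| .
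\end{equation}

Fix $j$ and write $\Delta=\Delta_{jh}$. Then $\sqrt p\,f\circ Q_j=e^{\Delta/2}\,\cT^j\psi$ and $\alpha_je^{\Delta/2}=e^{-|\Delta|/2}$. Therefore
\[
 k_j\sqrt p-\cT^j\psi=\bigl(e^{-|\Delta|/2}-1\bigr)\cT^j\psi+(1-\alpha_j)\psi .
\]
Both coefficients are bounded in absolute value by $1\wedge|\Delta|$. The involution $I_j$ preserves volume and $|\Delta|$, and $\psi\circ I_j=\cT^j\psi$. Hence
\[
 \|k_j\sqrt p-\cT^j\psi\|\le2\,\bigl\|(1\wedge|\Delta|)\,\psi\bigr\|\le4\eta(1+jh)+2\eta ,
\]
where we used Lemma~\ref{lem:energy} on $S$ and \eqref{eq:admissible} on $S^c$. Insert this in \eqref{eq:compare} and use $\E[Jh]\le b_\rho+h/2\le b_\rho+1/4$. The error is at most $(7+4b_\rho)\eta$. \qed

\section{The Fourier bound}\label{sec:fourier}

\begin{lemma}[Fourier bound after rounding]\label{lem:fourier}
For $|\theta|\le\uppi$, the quantity $q(\theta)=\bigl(1-(\E\cos\theta J)^2\bigr)^{1/2}$ satisfies
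\[
 1\wedge\frac{|\theta|}h\le\frac{12}{\sqrt{\delta_\rho}}\,q(\theta).
\]
\end{lemma}

\begin{proof}
We may take $\theta>0$. Put $\omega=\theta/h$. Jensen's inequality gives $q^2\ge\E\sin^2\theta J$. The independent variable $B$ gives $|\E e^{i\theta J}|\le\cos(\theta/2)$, so also $q\ge\sin(\theta/2)\ge\theta/\uppi$. Since $|\omega\tau-\theta J|\le\theta$,
\[
 (\E\sin^2\omega\tau)^{1/2}\le(\E\sin^2\theta J)^{1/2}+\theta\le(1+\uppi)\,q .
\]
Let $k=\lceil1/\omega\rceil$. Non-resonance at the frequency $2k\omega\ge2$ and the inequality $|\sin ky|\le k|\sin y|$ give
\[
 \delta_\rho\le2\,\E\sin^2k\omega\tau\le2k^2(1+\uppi)^2q^2 .
\]
The claim follows because $1\wedge\omega\le2/k$ and $2\sqrt2\,(1+\uppi)<12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
Let $\mu$ be the spectral measure of $\psi$ for the unitary operator $\cT$, a probability measure on $(-\uppi,\uppi]$. The operators $\cT^j$ and $\cC$ correspond to the multipliers $e^{ij\theta}$ and $\E\cos\theta J$. For $j\le2/h$ we have $|e^{ij\theta}-1|\le2\,(1\wedge|\theta|/h)$. By Lemma~\ref{lem:fourier},
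\[
 \|\cT^j\psi-\psi\|^2=\int|e^{ij\theta}-1|^2\dd\mu
 \le\frac{576}{\delta_\rho}\int q^2\dd\mu
 =\frac{576}{\delta_\rho}\bigl(1-\|\cC\psi\|^2\bigr).\qedhere
\]
\end{proof}

\section{Displacement}\label{sec:displacement}

Fix an admissible $f$ and let $\psi=f\sqrt p$. For a volume-preserving bijection $\Theta$ of $\R^{2d}$, write $\ell(\Theta)=\|\psi\circ\Theta-\psi\|$. The triangle inequality and volume preservation give
\begin{equation}\label{eq:subadditive}
 \ell(\Theta\circ\Theta')\le\ell(\Theta)+\ell(\Theta').
\end{equation}
We first show that $\ell(\Psi_t)$ is large at some real time $t\le2$, and then pass to multiples of $h$.

\subsection{Bochner's identity}

Let $\cL u=\Delta u-g\cdot\nabla u$, so that $\int a\,\cL u\dd\pi=-\int\nabla a\cdot\nabla u\dd\pi$ for $u\in C_c^\infty(\R^d)$ and $a\in H^1_{\mathrm{loc}}$. The following facts are classical (see for example \cite{CFM}); we recall their proofs.

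\begin{lemma}\label{lem:bochner}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $u\in C_c^\infty(\R^d)$ and $\|\cL u\|_\pi\le1$, then
\[
 \|\nabla u\|_\pi\le1,\qquad\|\nabla^2u\|_\pi\le1,\qquad\|\nabla^2U\,\nabla u\|_\pi\le\sqrt L .
\]
\item The functions $\cL u$, $u\in C_c^\infty(\R^d)$, are dense in the mean-zero subspace of $L^2(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\nabla\cL u=\cL\nabla u-\nabla^2U\,\nabla u$. Two integrations by parts give Bochner's identity
\[
 \|\cL u\|_\pi^2=\|\nabla^2u\|_\pi^2+\int\nabla u\tp\nabla^2U\,\nabla u\dd\pi .
\]
Now use $\nabla^2U\succeq I$ and $(\nabla^2U)^2\preceq L\nabla^2U$.

(b) Let $a\in L^2(\pi)$ be orthogonal to every $\cL u$. We must show that $a$ is constant. In the sense of distributions, $\Delta(ae^{-U})=-\operatorname{div}(ae^{-U}g)\in H^{-1}_{\mathrm{loc}}$, so $a\in H^1_{\mathrm{loc}}$ by interior regularity for the Laplacian. Hence $\int\nabla a\cdot\nabla u\dd\pi=0$ for all compactly supported $u\in H^1$. Taking $u=\zeta^2a$ with a smooth cutoff $\zeta$ gives $\|\zeta\nabla a\|_\pi\le2\|a\nabla\zeta\|_\pi$. Letting $\zeta\uparrow1$ with $\sup|\nabla\zeta|\to0$ shows that $\nabla a=0$.
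\end{proof}

\subsection{Displacement in continuous time}

\begin{lemma}\label{lem:continuous}
$\ell_*:=\sup_{0\le t\le2}\ell(\Psi_t)\ge0.28$.
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.}
Let $u\in C_c^\infty(\R^d)$ with $\|\cL u\|_\pi\le1$, and put $\varphi(x,v)=v\cdot\nabla u(x)$. By \eqref{eq:ode}, within each step
\begin{equation}\label{eq:derivative}
 \frac{\mathrm d}{\mathrm dt}\varphi(z_t)=G(z_t)+E_{\sigma_t}(z_t),
\end{equation}
where
\[
 G=v\tp\nabla^2u\,v-g\cdot\nabla u,\qquad
 E_\sigma=\sigma\,v\cdot\bigl(\nabla^2u\,g-\nabla^2U\,\nabla u\bigr)-\sigma^2\,g\cdot\nabla^2U\,\nabla u .
\]
For fixed $x$ and $v\sim\gamma_d$, the function $G$ has mean $\cL u(x)$ and variance $2\|\nabla^2u(x)\|_{\mathrm F}^2$. On $\{U\le2R\}$ we have $|g|\le2\sqrt{LR}$. Lemma~\ref{lem:bochner}(a) and \eqref{eq:step} therefore give $\|\varphi\|_\Pi\le1$, $\|G\|_\Pi\le\sqrt3$ and, for $|\sigma|\le h/2$,
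\[
 \|E_\sigma\one_{\{U\le2R\}}\|_\Pi
 \le\frac h2\bigl(2\sqrt{LR}+\sqrt L\bigr)+\frac{h^2}2L\sqrt R\le2\sqrt\eta .
\]

\emph{Step 2: integration along the trajectory.}
Multiply \eqref{eq:derivative} by $f(x)$, where $z=(x,v)$ is the initial point, and integrate over $t\in[0,2]$ and over $z\in S$ against $\Pi$. The term $\int_Sf\varphi\dd\Pi$ vanishes, because $\varphi$ is odd in $v$. Thus
\begin{equation}\label{eq:integrated}
 \int_0^2\!\int_Sf\,G\circ\Psi_t\dd\Pi\dd t
 =\int_Sf\,\varphi\circ\Psi_2\dd\Pi-\int_0^2\!\int_Sf\,E_{\sigma_t}\circ\Psi_t\dd\Pi\dd t .
\end{equation}
For $t\le2$, Lemma~\ref{lem:energy} gives $|\Delta_t|\le6\eta$ on $S$. So $\Psi_t(S)\subseteq\{U\le2R\}$, and $p\le e^{6\eta}p\circ\Psi_t$ on $S$. By Cauchy--Schwarz and volume preservation, for any function $a$,
\[
 \Bigl|\int_Sf\,a\circ\Psi_t\dd\Pi\Bigr|\le e^{3\eta}\,\|a\one_{\{U\le2R\}}\|_\Pi .
\]
The right side of \eqref{eq:integrated} is therefore at most $e^{3\eta}(1+4\sqrt\eta)$.

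\emph{Step 3: the main term.}
Let $\xi_t=(G\sqrt p)\circ\Psi_t$, so that $\|\xi_t\|\le\sqrt3$. Since $\sqrt p=e^{\Delta_t/2}\sqrt p\circ\Psi_t$, and since $G$ averages to $\cL u$ over $v$,
\[
 \int_Sf\,G\circ\Psi_t\dd\Pi=\bigl\langle\one_Se^{\Delta_t/2}\psi,\,\xi_t\bigr\rangle,
 \qquad
 \int f\,\cL u\dd\pi=\langle\psi,G\sqrt p\rangle=\langle\psi\circ\Psi_t,\,\xi_t\rangle .
\]
By \eqref{eq:admissible}, $\|\one_Se^{\Delta_t/2}\psi-\psi\|\le(e^{3\eta}-1)+\eta\le5\eta$. So the two displayed quantities differ by at most $\sqrt3\,(\ell_*+5\eta)$. Together with Step 2 and $\eta\le10^{-6}$, this gives
\[
 \int f\,\cL u\dd\pi\le e^{3\eta}\bigl(\tfrac12+2\sqrt\eta\bigr)+\sqrt3\,(\ell_*+5\eta)\le0.51+\sqrt3\,\ell_* .
\]
By Lemma~\ref{lem:bochner}(b), the supremum of the left side over $u$ is $\|f\|_\pi=1$. Hence $\ell_*\ge0.49/\sqrt3>0.28$.
\end{proof}

\subsection{Displacement within one step}

\begin{lemma}\label{lem:within}
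For $0\le r\le h$, we have $\ell(\Phi_r)\le\ell(\Phi_h)+2\sqrt\eta$.
\end{lemma}

\begin{proof}
Identify $\pi$ and $\gamma_d$ with their densities, and write $\psi(x,v)=a(x)\sqrt{\gamma_d(v)}$ with $a=f\sqrt\pi$. Kicks move $\psi$ very little. Indeed $\int\sqrt{\gamma_d(v)\gamma_d(v-y)}\dd v=e^{-|y|^2/8}$, so for $|s|\le h/2$,
\[
 \ell(\Kick_s)^2=2\int f^2\bigl(1-e^{-s^2|g|^2/8}\bigr)\dd\pi\le\frac{h^2LR}8+2\eta^2\le\frac\eta4 .
\]
Here we used \eqref{eq:gradient} on $\{U\le R\}$ and \eqref{eq:admissible} on $\{U>R\}\subseteq S^c$. For drifts, Plancherel's theorem in $x$ gives
\[
 \ell(\Drift_r)^2=2\int_{\R^d}|\widehat a(y)|^2\bigl(1-e^{-r^2|y|^2/2}\bigr)\dd y ,
\]
where $\widehat a$ is the unitary Fourier transform of $a$. This is nondecreasing in $r\ge0$. Now apply \eqref{eq:subadditive} to \eqref{eq:interpolation} and to $\Drift_h=\Kick_{-h/2}\circ\Phi_h\circ\Kick_{-h/2}$:
\[
 \ell(\Phi_r)\le\ell(\Drift_r)+\sqrt\eta\le\ell(\Drift_h)+\sqrt\eta\le\ell(\Phi_h)+2\sqrt\eta .\qedhere
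\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:displacement}}

Write $t\in[0,2]$ as $jh+r$ with $0\le j\le2/h$ and $0\le r<h$. By \eqref{eq:subadditive} and Lemma~\ref{lem:within},
\[
 \ell(\Psi_t)\le\ell(\Phi_h^j)+\ell(\Phi_h)+2\sqrt\eta
 \le2\max_{1\le i\le2/h}\|\cT^i\psi-\psi\|+0.002 .
\]
By Lemma~\ref{lem:continuous}, the maximum is at least $0.139>1/8$. \qed

\end{document}
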